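\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\R}{\mathbb{R}}

\title{Globally linked pairs in body-bar-hinge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two vertices of a graph are globally linked in $\R^d$ if the edge lengths of every generic realization determine the distance between them. Jord\'an and Tanigawa recently characterized the globally linked pairs of body-bar graphs in every dimension, and they conjectured an extension to body-hinge graphs. We solve the body-hinge problem for every $d\ge3$, and we allow bars and hinges to occur together. In such a graph, two vertices are globally linked if and only if they belong to a globally rigid subgraph, if and only if they are stress-linked. These pairs can be read off from a tree packing condition in polynomial time. The main step shows that all hinges around two adjacent bodies can be moved into one hyperplane without creating a dependence.
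\end{abstract}

\maketitle

\section{Introduction}
Graphs in this paper are finite and simple, while multigraphs may have parallel edges but no loops.
A {\bf framework} $(G,p)$ in $\R^d$ consists of a graph $G$ and a map $p:V(G)\to\R^d$. It is {\bf generic} if its coordinates are algebraically independent over $\mathbb{Q}$. Frameworks $(G,p)$ and $(G,q)$ are {\bf equivalent} if they give each edge the same length. A pair $\{u,v\}$ of vertices is {\bf globally linked} in $G$ if $\|p(u)-p(v)\|=\|q(u)-q(v)\|$ whenever $(G,p)$ is generic and $(G,q)$ is equivalent to it. The graph is {\bf globally rigid} if all of its pairs are globally linked. All these notions refer to a fixed dimension $d$, and we put $D=\binom{d+1}{2}$.

An {\bf infinitesimal motion} of $(G,p)$ is a map $m:V(G)\to\R^d$ with $\langle p(x)-p(y),m(x)-m(y)\rangle=0$ for every edge $xy$. The matrix of this linear system is the {\bf rigidity matrix} $R(G,p)$. A graph on at least $d+1$ vertices is {\bf rigid} if the infinitesimal motions of some affinely spanning framework form a space of dimension $D$; see \cite{AsRo78}.

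Globally linked pairs were introduced by Jackson, Jord\'an and Szabadka \cite{JJS06}. In the plane they have been characterized by Jord\'an and Tanigawa \cite{JoTa26}. Two vertices of a globally rigid subgraph are clearly globally linked, but the converse fails already for $d=2$; see \cite{JJS06}. We study the problem for $d\ge3$ in the graphs that model rigid bodies joined by bars and hinges.

Let $H$ be a multigraph in which each edge is designated as a {\bf bar} or a {\bf hinge}. A {\bf body-bar-hinge graph} $G$ of $H$ is built from the following pairwise disjoint vertex sets:
\begin{enumerate}
\item a {\bf core} of at least $d+1$ vertices for each $a\in V(H)$;
\item a set $J(e)$ of $d-1$ vertices for each hinge $e$;
\item two vertices $x_{e,a}$ and $x_{e,b}$ for each bar $e=ab$.
\end{enumerate}
The {\bf body} $B(a)$ consists of the core of $a$, the sets $J(e)$ for the hinges $e$ at $a$, and the vertices $x_{e,a}$ for the bars $e$ at $a$. The edges of $G$ are all pairs inside a body, together with the edge $x_{e,a}x_{e,b}$ for each bar $e=ab$. If $H$ has only bars, then $G$ is a {\bf body-bar graph}, and if it has only hinges, then $G$ is a {\bf body-hinge graph}. For $X\subseteq V(H)$, let $B(X)=\bigcup_{a\in X}B(a)$.

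Give each bar the weight $c(e)=1$ and each hinge the weight $c(e)=D-1$. For a partition $\mathcal{P}$ of $V(H)$, let $c(\mathcal{P})$ be the total weight of the edges between different parts. We call $H$ {\bf overbraced} if
\[
c(\mathcal{P})\ge D(|\mathcal{P}|-1)+1\quad\text{for every partition $\mathcal{P}$ with at least two parts.}
\]
This is usually expressed by saying that the multigraph with $c(e)$ copies of each edge $e$ is highly $D$-tree-connected. A single vertex is overbraced. Following Jackson and Jord\'an \cite{JaJo10b}, a {\bf superbrick} is a maximal set $X\subseteq V(H)$ such that $H[X]$ is overbraced. Global rigidity is understood when only one kind of joint is present.

\begin{thm}[Connelly, Jord\'an and Whiteley \cite{CJW13}; Jord\'an, Kir\'aly and Tanigawa \cite{JKT16}]\label{known}
Let $d\ge3$, and let $G$ be a body-bar graph or a body-hinge graph of $H$ whose cores have exactly $d+1$ vertices. Then $G$ is globally rigid if and only if $H$ is overbraced.
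\end{thm}

For body-bar graphs, this was recently refined to individual pairs.

\begin{thm}[Jord\'an and Tanigawa \cite{JoTa26}]\label{bodybar}
Two vertices of a body-bar graph of $H$ are globally linked if and only if they are adjacent or both lie in $B(X)$ for some superbrick $X$ of $H$.
\end{thm}

Jord\'an and Tanigawa deduced that the globally linked pairs of a body-bar graph are exactly its stress-linked pairs, which Garamv\"olgyi \cite{Gara23} defined as follows. A {\bf stress} of $(G,p)$ is a vector $\omega\in\R^{E(G)}$ with $\omega^{T}R(G,p)=0$. Let $K(G,p)$ be the space of all $f:V(G)\to\R$ such that $\sum_{y\in N(x)}\omega_{xy}(f(x)-f(y))=0$ for every stress $\omega$ and every vertex $x$. The pair $\{u,v\}$ is {\bf stress-linked} in $G$ if, for generic $p$, adding the edge $uv$ changes neither the rank of $R(G,p)$ nor the space $K(G,p)$.

After these results, Jord\'an and Tanigawa \cite{JoTa26} conjectured an extension to body-hinge graphs. Hinges bring a new difficulty. A hinge vertex belongs to two bodies, and the constraints imposed by a hinge are not edges that can be deleted one at a time. In fact, body-hinge graphs can satisfy Hendrickson's necessary conditions \cite{Hend92} without being globally rigid \cite{JKT16}.

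We settle the body-hinge problem, and we allow both kinds of joints at once. We first extend the sufficiency in Theorem~\ref{known} to this setting.

\begin{thm}\label{thsuff}
Let $d\ge3$. If $H$ is overbraced, then every body-bar-hinge graph of $H$ is globally rigid.
\end{thm}

Our main result says that Theorem~\ref{thsuff} accounts for every non-adjacent globally linked pair.

\begin{thm}\label{thmain}
Let $d\ge3$, and let $u$ and $v$ be distinct vertices of a body-bar-hinge graph $G$ of $H$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\{u,v\}$ is globally linked in $G$.
\item $uv\in E(G)$, or $u,v\in B(X)$ for some superbrick $X$ of $H$.
\item Some globally rigid subgraph of $G$ contains $u$ and $v$.
\item $\{u,v\}$ is stress-linked in $G$.
\end{enumerate}
\end{thm}

Taking core vertices in different superbricks shows that the converse of Theorem~\ref{thsuff} also holds. Superbricks can be found by matroid partition, so Theorem~\ref{thmain} gives a deterministic polynomial time algorithm that lists the globally linked pairs.

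The main work is the implication from (i) to (ii). We reflect the bodies that contain $u$ in a hyperplane, as in Hendrickson's argument for small separators \cite{Hend92}. This requires all hinges that leave these bodies to lie in the hyperplane, and there may be arbitrarily many of them. We show that the constraints remain independent in this special position, which allows us to pass to a generic framework. For this we use the method of Whiteley \cite{Whit88}, in which the joints are placed on the faces of a simplex according to a decomposition into forests; see also \cite{JaJo10a}. The new ingredient is a decomposition that puts the required hinges on one facet (Claim~\ref{colour}). Katoh and Tanigawa \cite{KaTa11} proved that the hinges of each individual body can be made coplanar, but here two bodies have to use the same hyperplane.

Theorems~\ref{thsuff} and~\ref{thmain} are proved in Sections~\ref{secsuff} and~\ref{secmain}. In Section~\ref{secex} we show that the assumption $d\ge3$ is needed, and that another description of the globally linked pairs of body-bar graphs in \cite{JoTa26} fails for hinges.

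For $F\subseteq E(H)$, let $c(F)$ be its total weight and let $r(F)$ be its rank in the cycle matroid of $H$. For a partition $\mathcal{P}$ of $V(H)$, the multigraph $H/\mathcal{P}$ is obtained by shrinking each part to a vertex and deleting loops. We write $H/X$ when $X$ is the only part to be shrunk. Two observations will be used without further comment. If $H$ is overbraced, then so is $H/\mathcal{P}$. If $G$ is a body-bar-hinge graph of $H$, then making $B(X)$ a clique for every $X\in\mathcal{P}$ gives a body-bar-hinge graph of $H/\mathcal{P}$.

\section{The proof of Theorem~\ref{thsuff}}\label{secsuff}

We begin with the special frameworks that are used in both proofs. Let $G$ be a body-bar-hinge graph of $H$ and let $n=|V(H)|$. Fix affinely independent points $t_0,\dots,t_d\in\R^d$. Let $\Gamma$ be the set of $2$-element subsets of $\{0,\dots,d\}$, so that $|\Gamma|=D$. A {\bf coloring} of $H$ is a map from $E(H)$ to $\Gamma$. For $\gamma\in\Gamma$, let
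\[
F_\gamma=\{\text{bars of color }\gamma\}\cup\{\text{hinges whose color is not }\gamma\}.
\]
A framework $(G,q)$ is {\bf adapted} to the coloring if $q$ satisfies the following rules.
\begin{enumerate}[(R1)]
\item Each core is mapped onto $\{t_0,\dots,t_d\}$.
\item If $e$ is a hinge of color $\gamma$, then $J(e)$ is mapped onto $\{t_l:l\notin\gamma\}$.
\item If $e=ab$ is a bar of color $\{i,j\}$, then $x_{e,a}$ and $x_{e,b}$ are mapped to $t_i$ and $t_j$, in either order.
\end{enumerate}

\begin{claim}\label{motions}
The infinitesimal motions of an adapted framework form a space of dimension $\sum_{\gamma\in\Gamma}(n-r(F_\gamma))$.
\end{claim}

\begin{proof}
For $x\in\R^d$, let $\hat x=(x,1)\in\R^{d+1}$. The infinitesimal isometries of $\R^d$ correspond bijectively to the skew-symmetric bilinear forms $S$ on $\R^{d+1}$, where the velocity $m_S(x)$ is defined by $\langle m_S(x),z\rangle=S(\hat x,(z,0))$ for all $z\in\R^d$. Since $S(\hat x,\hat x)=0$, we have $m_S(x)=0$ if and only if $S(\hat x,\cdot)=0$. Also,
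\[
\langle m_S(x)-m_{S'}(y),x-y\rangle=(S'-S)(\hat x,\hat y).
\]
The vectors $\hat t_0,\dots,\hat t_d$ form a basis. Thus the numbers $S^{\gamma}=S(\hat t_i,\hat t_j)$, for $\gamma=\{i,j\}$ with $i<j$, are coordinates for $S$.

Each body is a clique, and it affinely spans $\R^d$ by (R1). Hence an infinitesimal motion of $(G,q)$ is the same thing as a family $(S_a)_{a\in V(H)}$ of forms that is compatible with the bars and hinges. By (R3), a bar $ab$ of color $\gamma$ requires $S_a^\gamma=S_b^\gamma$. By (R2), a hinge $ab$ of color $\gamma$ requires $(S_a-S_b)(\hat t_l,\cdot)=0$ for all $l\notin\gamma$, that is, $S_a^{\gamma'}=S_b^{\gamma'}$ for all $\gamma'\ne\gamma$. So the conditions say exactly that, for each $\gamma$, the function $a\mapsto S_a^\gamma$ is constant on the $n-r(F_\gamma)$ components of $(V(H),F_\gamma)$.
\end{proof}

The next claim is known \cite{JaJo10a}, and it follows at once from Claim~\ref{motions}.

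\begin{claim}\label{rigid}
If $c(\mathcal{P})\ge D(|\mathcal{P}|-1)$ for every partition $\mathcal{P}$ of $V(H)$, then $G$ is rigid.
\end{claim}

\begin{proof}
By the tree packing theorem of Nash-Williams \cite{Nash61} and Tutte \cite{Tutt61}, the multigraph with $c(e)$ copies of each edge $e$ has edge-disjoint spanning trees $T_\gamma$, $\gamma\in\Gamma$. A hinge has only $D-1$ copies, so we can give it a color $\gamma$ such that $T_\gamma$ does not use it. Give a bar in $T_\gamma$ the color $\gamma$, and color the other bars arbitrarily. Then $T_\gamma\subseteq F_\gamma$ for every $\gamma$, and the dimension in Claim~\ref{motions} is $D$.
\end{proof}

We also need the following lemma, which Tanigawa applied to body-bar graphs in the same paper. Here $K(N(x))$ denotes the complete graph on the neighbors of $x$.

\begin{lem}[Tanigawa \cite{Tani15}]\label{tanigawa}
Let $x$ be a vertex of degree at least $d+1$ in a graph $G$. If $G-x$ is rigid and $G-x+K(N(x))$ is globally rigid, then $G$ is globally rigid.
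\end{lem}

Now suppose that $H$ is overbraced. We use induction on $n$. If $n=1$, then $G$ is complete. If $H$ has no bars, then deleting all but $d+1$ vertices of each core leaves a globally rigid graph, by Theorem~\ref{known}. Each deleted vertex has at least $d+1$ neighbors in this graph, so $G$ is globally rigid as well.

We may therefore assume that $H$ has a bar $e=ab$. Let $x=x_{e,a}$ and $y=x_{e,b}$. Both $G-y$ and $G-x-y$ are body-bar-hinge graphs of $H-e$. As $H$ is overbraced and $c(e)=1$, both are rigid by Claim~\ref{rigid}. Let
\[
G_1=G-y+K(N_G(y))\quad\text{and}\quad G_2=G_1-x+K(N_{G_1}(x)).
\]
Since $N_G(y)=(B(b)-y)\cup\{x\}$, we have $G_1-x=G-x-y$ and $N_{G_1}(x)=(B(a)\cup B(b))-\{x,y\}$. Hence $G_2$ is a body-bar-hinge graph of the overbraced multigraph $H/\{a,b\}$, and it is globally rigid by induction. Lemma~\ref{tanigawa}, applied to $G_1$ and $x$, shows that $G_1$ is globally rigid. Applied to $G$ and $y$, it then shows that $G$ is globally rigid. This proves Theorem~\ref{thsuff}.

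\section{The proof of Theorem~\ref{thmain}}\label{secmain}

We first deal with the three short implications. An edge is a globally rigid graph. If $X$ is a superbrick, then $G$ contains a body-bar-hinge graph of $H[X]$ with vertex set $B(X)$. So (ii) implies (iii), by Theorem~\ref{thsuff}.

Suppose that (iii) holds for the subgraph $G'$. We may assume that $uv\notin E(G)$, since otherwise (iv) is trivial. Then $G'$ is not complete, so it has at least $d+2$ vertices. Let $p$ be generic. As $G'$ is rigid, $G'+uv$ has a stress $\omega$ with $\omega_{uv}\ne0$. Hence adding $uv$ does not change the rank of $R(G,p)$, and every stress of $G+uv$ is a stress of $G$ plus a multiple of $\omega$. Gortler, Healy and Thurston \cite{GHT10} proved that, for a globally rigid graph $G'$ on at least $d+2$ vertices, $K(G',p)$ consists of the affine functions of $p$. Thus every $f\in K(G,p)$ is affine on $V(G')$, and so it satisfies the equations given by $\omega$. Therefore $K(G+uv,p)=K(G,p)$, and (iv) holds. Finally, Garamv\"olgyi \cite{Gara23} proved that (iv) implies (i) in every graph.

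It remains to show that (i) implies (ii). Call $H$ {\bf sparse} if $c(F)\le D\,r(F)$ for every $F\subseteq E(H)$. The following facts go back to \cite{JaJo10b}; we include the short proof.

\begin{claim}\label{bricks}
The superbricks form a partition $\mathcal{S}$ of $V(H)$, and $H/\mathcal{S}$ is sparse.
\end{claim}

\begin{proof}
We first show that if $H[X]$ and $H/X$ are overbraced, then so is $H$. Let $\mathcal{P}$ be a partition with at least two parts, and suppose that $s$ parts meet $X$. The edges of $H[X]$ between these parts have weight at least $D(s-1)$, with strict inequality if $s\ge2$. After the $s$ parts are merged, the edges between different parts have weight at least $D(|\mathcal{P}|-s)$, with strict inequality if $s<|\mathcal{P}|$. At least one inequality is strict, so $c(\mathcal{P})>D(|\mathcal{P}|-1)$.

It follows that two intersecting overbraced sets have an overbraced union, so the superbricks form a partition. It also follows that $H/\mathcal{S}$ has no overbraced induced subgraph with more than one vertex.

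Suppose that $H/\mathcal{S}$ is not sparse. Then it has a vertex set $Y$ that induces weight more than $D(|Y|-1)$. Choose $Y$ minimal. Then $|Y|\ge2$, and each nonempty proper subset $Y'$ induces weight at most $D(|Y'|-1)$. Subtracting these bounds over the parts of any partition of $Y$ shows that $Y$ is overbraced, a contradiction.
\end{proof}

The proof shows that $\mathcal{S}$ is obtained by repeatedly shrinking a minimal set that violates sparsity. Such a set can be found with a matroid partition algorithm, which justifies the remark after Theorem~\ref{thmain}.

Assume that (ii) fails. Make $B(X)$ a clique for every superbrick $X$. This gives a body-bar-hinge graph of $H/\mathcal{S}$ in which $u$ and $v$ are still non-adjacent. A globally linked pair remains globally linked when edges are added. Thus, by Claim~\ref{bricks}, we may assume that
\[
H\text{ is sparse and }uv\notin E(G),
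\]
and we have to show that $\{u,v\}$ is not globally linked.

Let $X=\{a\in V(H):u\in B(a)\}$. Either $X$ is a single vertex, or $u\in J(e_0)$ for a hinge $e_0$ and $X$ consists of the two ends of $e_0$. Since $uv\notin E(G)$, we have $v\notin B(X)$. Let $A$ be the set of hinges with exactly one end in $X$. For $F\subseteq E(H)$, put
\[
\sigma(F)=D\,r(F)-c(F)\quad\text{and}\quad\nu(F)=r(F)+|A-F|-r(F\cup A).
\]
Thus $\sigma(F)\ge0$, and $\nu(F)$ is the nullity of $A-F$ after the edges of $F$ are contracted.

\begin{claim}\label{slack}
$\sigma(F)\ge(D-d)\,\nu(F)$ for every $F\subseteq E(H)$. In particular, $A$ is a forest.
\end{claim}

\begin{proof}
We may assume that $\nu(F)\ge1$. Let $F'=F$ if $|X|=1$, and let $F'=F\cup\{e_0\}$ otherwise. Adding a hinge increases $\sigma$ by at most $D-(D-1)=1$, and contracting an edge outside $A$ does not decrease $\nu$. Hence
\begin{equation}\label{eqprime}
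\sigma(F')\le\sigma(F)+1\quad\text{and}\quad\nu':=\nu(F')\ge\nu(F).
\end{equation}

After contracting $F'$, and keeping loops, all edges of $A-F$ are incident with one vertex, namely the image of $X$. They are therefore divided into loops and parallel classes of a star. A loop contributes $1$ to $\nu'$, and a parallel class of size $s$ contributes $s-1$. Let $A'$ consist of the loops and the classes with $s\ge2$. Then $A'$ also has nullity $\nu'$, and $|A'|\le2\nu'$ because $s\le2(s-1)$ for these classes. As $H$ is sparse,
\[
0\le\sigma(F'\cup A')=\sigma(F')+D(|A'|-\nu')-(D-1)|A'|\le\sigma(F')-(D-2)\nu'.
\]
By \eqref{eqprime} and $d\ge3$, we obtain
\[
\sigma(F)\ge(D-2)\nu(F)-1\ge(D-3)\nu(F)\ge(D-d)\nu(F).
\]
Since $\sigma(\emptyset)=0$ and $D>d$, it follows that $|A|-r(A)=\nu(\emptyset)=0$.
\end{proof}

\begin{claim}\label{colour}
$H$ has a coloring such that every $F_\gamma$ is a forest and the color of every hinge in $A$ contains $0$.
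\end{claim}

\begin{proof}
Let $\Gamma_0$ be the set of the $d$ colors that contain $0$. Form a ground set with one copy of each bar, $D-1$ copies of each hinge outside $A$, and $d-1$ copies of each hinge in $A$. We define a matroid $M_\gamma$ on this set for each $\gamma\in\Gamma$. A set of copies with underlying edge set $F$ has rank $r(F)$ in $M_\gamma$ if $\gamma\in\Gamma_0$, and it has rank $r(F\cup A)-|A|$ otherwise. Since $A$ is a forest, the latter is the rank after contracting $A$. In that case the copies of the hinges in $A$ are loops.

By the matroid partition theorem \cite{EdFu65}, the ground set can be partitioned into sets $I_\gamma$, with $I_\gamma$ independent in $M_\gamma$, provided that the size of every subset is at most the sum of its ranks in the matroids $M_\gamma$. It suffices to check the subsets that consist of all copies of some $F\subseteq E(H)$. For these the condition reads
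\[
c(F)-(D-d)|F\cap A|\le d\,r(F)+(D-d)\bigl(r(F\cup A)-|A|\bigr).
\]
The right side equals $D\,r(F)-(D-d)\nu(F)-(D-d)|F\cap A|$, so the condition holds by Claim~\ref{slack}.

We now have $D$ forests of $H$, namely $I_\gamma$ for $\gamma\in\Gamma_0$ and $I_\gamma\cup A$ for $\gamma\notin\Gamma_0$. No $I_\gamma$ contains two copies of one edge. Hence each bar lies in exactly one of these forests, and each hinge is missing from exactly one. Use the index of that forest as the color of the edge. Then the forests are precisely the sets $F_\gamma$, and the hinges in $A$ receive colors in $\Gamma_0$.
\end{proof}

Let $\Pi$ be the hyperplane through $t_1,\dots,t_d$. Let $Z\subseteq V(G)$ consist of the sets $J(e)$ for $e\in A$, together with one of $x_{e,a},x_{e,b}$ for each bar $e=ab$ with exactly one end in $X$. Since $uv\notin E(G)$, we can choose this vertex to be different from $u$ and $v$. For $e\in A$, we have $u\notin J(e)$ by the definition of $X$, and $v\notin J(e)$ because $J(e)\subseteq B(X)$. Thus $u,v\notin Z$.

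\begin{claim}\label{position}
There is a framework $(G,q)$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $q(Z)\subseteq\Pi$ and $q(u),q(v)\notin\Pi$.
\item Each body affinely spans $\R^d$, and each set $J(e)$ is affinely independent.
\item $R(G,q)$ has rank at least $d|V(G)|-Dn+c(E(H))$.
\end{enumerate}
\end{claim}

\begin{proof}
Take a framework adapted to the coloring in Claim~\ref{colour}. By (R2), the hinges in $A$ avoid $t_0$, so they lie in $\Pi$. In (R3), we choose the order so that a vertex of $Z$ is never mapped to $t_0$. Then $Z$ is mapped into $\Pi$, and (b) holds. As every $F_\gamma$ is a forest, $\sum_\gamma r(F_\gamma)=\sum_\gamma|F_\gamma|=c(E(H))$. So (c) follows from Claim~\ref{motions}. Conditions (b) and (c) are open and $u,v\notin Z$, so we can move $u$ and $v$ slightly to obtain (a).
\end{proof}

For each $a\in V(H)$, consider the rows of $R(G,q)$ that belong to the edges inside $B(a)$. By (b), they span a space of dimension $d|B(a)|-D$. The rows of the edges inside the sets $J(e)$, for the hinges $e$ at $a$, are independent, since these sets are disjoint and each is affinely independent. Extend them to a basis, and let $E_a$ be the corresponding set of $d|B(a)|-D$ edges. Let $G_0$ be the spanning subgraph of $G$ formed by all the sets $E_a$ and the edges that represent the bars.

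\begin{claim}\label{indep}
The rows of $R(G_0,q)$ are linearly independent.
\end{claim}

\begin{proof}
Suppose that $H$ has $h$ hinges and $\beta$ bars. Then $|V(G)|=\sum_a|B(a)|-(d-1)h$ and $c(E(H))=(D-1)h+\beta$. The edges inside each $J(e)$ belong to two of the sets $E_a$, and $\binom{d-1}{2}=d(d-1)-(D-1)$. Hence
\[
|E(G_0)|\le\sum_{a\in V(H)}(d|B(a)|-D)-\binom{d-1}{2}h+\beta=d|V(G)|-Dn+c(E(H)).
\]
The matrices $R(G_0,q)$ and $R(G,q)$ have the same row space, so the claim follows from (c).
\end{proof}

Let $\rho$ be the reflection in $\Pi$. Define $p(x)=\rho(q(x))$ for $x\in B(X)$, and $p(x)=q(x)$ otherwise. Let $\rho_a=\rho$ if $a\in X$, and let $\rho_a$ be the identity if $a\notin X$. In the second case $B(a)\cap B(X)\subseteq Z$. Thus
\begin{equation}\label{eqbodies}
\rho_a\circ p=q\quad\text{on }B(a),\text{ for every }a\in V(H).
\end{equation}
A bar with both ends or neither end in $X$ has the same length under $p$ and $q$. So does a bar with exactly one end in $X$, because one of its two vertices lies in $\Pi$. Hence $(G,p)$ and $(G,q)$ are equivalent. On the other hand, $u\in B(X)$ and $v\notin B(X)$, and neither of them lies in $\Pi$. Therefore
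\begin{equation}\label{eqdiffer}
\|p(u)-p(v)\|\ne\|q(u)-q(v)\|.
\end{equation}

The framework $(G,p)$ is not generic, so one more step is needed. Choose generic maps $p_k$ with $p_k\to p$. By Claim~\ref{indep}, the map that sends a framework to the squared edge lengths of $G_0$ is a submersion at $q$. It takes the same value at $p$ and $q$. Hence, for large $k$, there are maps $q_k$ with $q_k\to q$ such that $(G_0,q_k)$ is equivalent to $(G_0,p_k)$.

\begin{claim}\label{equiv}
$(G,q_k)$ is equivalent to $(G,p_k)$ for all large $k$.
\end{claim}

\begin{proof}
The edges that represent bars belong to $G_0$, so it is enough to consider a body $B(a)$. We use the standard averaging argument; see \cite{CoWh10}. On $B(a)$, let $s=\frac12(\rho_a\circ p_k+q_k)$ and $m=\rho_a\circ p_k-q_k$. For $x,y\in B(a)$, we have
\[
2\langle s(x)-s(y),m(x)-m(y)\rangle=\|p_k(x)-p_k(y)\|^2-\|q_k(x)-q_k(y)\|^2.
\]
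Both sides vanish when $xy\in E_a$. By \eqref{eqbodies}, $s$ tends to the restriction of $q$ to $B(a)$. So, for large $k$, $s$ affinely spans $\R^d$ and the $d|B(a)|-D$ rows of $E_a$ are independent at $s$. They then span all rows of the complete graph on $B(a)$ at $s$. Thus both sides vanish for all $x,y\in B(a)$.
\end{proof}

By \eqref{eqdiffer}, the distances between $u$ and $v$ under $p_k$ and $q_k$ differ for large $k$. Since $p_k$ is generic, Claim~\ref{equiv} shows that $\{u,v\}$ is not globally linked. This completes the proof of Theorem~\ref{thmain}.

\section{Body-hinge graphs with pairs that are not globally linked}\label{secex}

We first show that the assumption $d\ge3$ cannot be dropped. Let $d=2$, and let $H$ consist of two vertices joined by two hinges. Their total weight is $4$ and $D=3$, so $H$ is overbraced. However, the two bodies share only two vertices, and one body can be reflected in the line through them. Thus core vertices of different bodies are not globally linked, and Theorems~\ref{thsuff} and~\ref{thmain} both fail.

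A graph is {\bf $\mathcal{R}_d$-connected} if the row matroid of its generic rigidity matrix is connected. Jord\'an and Tanigawa \cite[Corollary 7.5]{JoTa26} also proved that two non-adjacent vertices of a body-bar graph are globally linked if and only if they are joined by $d+1$ internally disjoint paths in an $\mathcal{R}_d$-connected subgraph. This description does not extend to hinges, as the cyclic examples of \cite{JKT16} show.

Let $d\ge3$, let $H$ be a cycle of $D$ hinges, and let $G$ be a body-hinge graph of $H$. Then $G$ is rigid by Claim~\ref{rigid}. Each body is $\mathcal{R}_d$-connected, since any two of its edges lie in a copy of the circuit $K_{d+2}$. Consecutive bodies share an edge, so $G$ is $\mathcal{R}_d$-connected. Core vertices $u$ and $v$ of different bodies are joined by $d-1$ internally disjoint paths in each direction around the cycle, and $2(d-1)\ge d+1$. However, $c(E(H))=D(D-1)$ and every proper subgraph of $H$ is a forest. So $H$ is sparse, and all of its superbricks are single vertices. By Theorem~\ref{thmain}, the only globally linked pairs of $G$ are its edges. In particular, $\{u,v\}$ is not globally linked.

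\end{document}
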